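# Exact Asymptotics for Approximation Numbers of Differences of Composition Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Weyl law for compact differences $C_\varphi-C_\psi$ on $H^2(\mathbb D)$ whose symbols are $C^1$ up to the boundary. It allows any contact set on which $\varphi$ is injective, any order of contact and any rate of decay, provided the distance between the symbols varies slowly. For $\varphi(z)=(1+z)/2$ and $\psi(z)=\varphi(z)+c(1-z)^\alpha$ it gives $a_n\sim Kn^{2-\alpha}$ with an explicit $K$, where the order was known only up to logarithms. We also find the exact exponential rate for two maps with a corner.

## 1. Introduction

Every analytic self-map $\varphi$ of the unit disc $\mathbb D$ induces a bounded operator $C_\varphi f=f\circ\varphi$ on the Hardy space $H^2$. Compactness of the differences $C_\varphi-C_\psi$ has been studied since the work of Shapiro and Sundberg [SS], and general criteria and essential norm estimates are now available [CCKP, LS]. Bayart, Gilmore and Şahin [BGS] took up the finer question of how compact a difference is.

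**Definition 1.1.** The *approximation numbers* of a Hilbert space operator $A$ and their *counting function* are
$$a_n(A)=\inf_{\operatorname{rank}R<n}\|A-R\|,\qquad N(s;A)=\#\{n:a_n(A)>s\}.$$

Throughout, $T=C_\varphi-C_\psi$. We begin with our results for the two principal examples of [BGS].

**Example 1.2.** Let $\varphi(z)=\frac{1+z}2$ and $\psi(z)=\varphi(z)+c(1-z)^\alpha$, with $\alpha>2$ and $c\ne0$ small. The bounds of [BGS] are
$$\frac1{n^{\alpha-2}\log n}\lesssim a_n(T)\lesssim\Big(\frac{\log n}n\Big)^{\alpha-2}.$$
We prove that
$$\lim_{n\to\infty}n^{\alpha-2}a_n(T)=8\sqrt2\,|c|\,(\alpha-2)\Big(\frac4\pi\,\Gamma\Big(\frac1{\alpha-2}\Big)\Big)^{\alpha-2}.$$

**Example 1.3.** Let $\varphi(z)=1/(1+(1-z)^{1/2})$ and $\psi(z)=\varphi(z)+c\exp(-(1-z)^{-1/2})$, with $c\neq0$ small. By [BGS], $\log(1/a_n(T))\asymp n/\log n$. We prove that
$$a_n(T)=\exp\Big(-\Big(\frac{\pi^2}4+o(1)\Big)\frac n{\log n}\Big).$$

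The first example is a case of a general law.

**Definition 1.4.** A *smooth pair* consists of two distinct analytic self-maps $\varphi,\psi$ of $\mathbb D$, with derivatives continuous on $\overline{\mathbb D}$, such that:

- they have the same non-empty contact set $E=\{\zeta\in\mathbb T:|\varphi(\zeta)|=1\}$, and they agree on $E$;
- $|\varphi(\zeta)-\psi(\zeta)|=o(1-|\varphi(\zeta)|)$ as $\zeta\to E$ in $\mathbb T\setminus E$.

For $C^1$ symbols that touch the circle, these conditions just say that $T$ is compact (Remark 2.5). On $\mathbb T\setminus E$ put
$$y=1-|\varphi|,\qquad d\lambda=\frac{|\varphi'|}{y}\,|d\zeta|,\qquad w=\frac{|\varphi-\psi|}{y\,|\varphi'|^{1/2}}.$$
Near $E$, the measure $\lambda$ is asymptotically hyperbolic length along $\varphi(\mathbb T)$.

A *slowly varying weight* is a positive continuous function $W$ on $\mathbb T\setminus E$, tending to $0$ at $E$, such that $W(\zeta')/W(\zeta)\to1$ whenever $\zeta\to E$ and $|\zeta'-\zeta|=O(y(\zeta))$. Set
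$$h(t)=\big|\{\xi>0:\xi e^{-\xi}>t\}\big|,\qquad V(s)=\frac1{2\pi}\int_{\mathbb T\setminus E}h\Big(\frac sW\Big)\,d\lambda .$$

**Theorem 1.5.** *Let $(\varphi,\psi)$ be a smooth pair with $\varphi$ injective on $E$, let $W$ be a slowly varying weight, and let $0<\varepsilon<1$. For all sufficiently small $s$:*

*(i) if $w\ge W$ near $E$, then $N(s;T)\ge(1-\varepsilon)V((1+\varepsilon)s)$;*

*(ii) if $w\le W$ near $E$, then $N(s;T)\le(1+\varepsilon)V((1-\varepsilon)s)$.*

*In particular, both inequalities hold if $w/W\to1$ at $E$.*

The last assertion follows by applying (i) and (ii) to $(1\mp\delta)W$. No regularity is required of $V$, and $E$ may be infinite.

**Corollary 1.6.** *Let $(\varphi,\psi)$ be a smooth pair with $E=\{1\}$ and $1-|\varphi(e^{it})|\asymp|t|^\beta$. Let $\alpha>\beta>1$ and $\gamma=\frac{\alpha-\beta}{\beta-1}$.*

*(i) If $|\varphi-\psi|(e^{it})\lesssim|t|^\alpha$ near $t=0$, then $a_n(T)\lesssim n^{-\gamma}$. The same holds with $\gtrsim$ in both places.*

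*(ii) If $1-|\varphi(e^{it})|\sim b|t|^\beta$ and $|\varphi-\psi|(e^{it})\sim c|t|^\alpha$, then, with $a=|\varphi'(1)|$,*
$$a_n(T)\sim\frac{c\,\gamma}{b\sqrt a}\Big(\frac{a\,\Gamma(1/\gamma)}{\pi b(\beta-1)\,n}\Big)^{\gamma}.$$

The case $\beta=2$ removes the logarithms from [BGS, Theorem 4.4 and Corollary 4.5]. (The quadratic contact assumed in the former has to be understood in the latter.) The second example is covered by our other main result.

**Theorem 1.7.** *Let $\varphi,\psi$ be analytic self-maps of $\mathbb D$, continuous on $\overline{\mathbb D}$ and of modulus less than $1$ on $\overline{\mathbb D}\setminus\{1\}$. Suppose that, as $z\to1$ in $\overline{\mathbb D}$,*
$$1-\varphi(z)\sim b(1-z)^\theta,\qquad \log\frac1{|\varphi(z)-\psi(z)|}\asymp|1-z|^{-\nu},$$
*where $b,\nu>0$ and $0<\theta<1$. Then*
$$\log\frac1{a_n(T)}\sim\frac{\pi^2(1-\theta)\nu}{2\theta}\,\frac n{\log n}.$$

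The closest earlier work is [BGS]. On Bergman spaces, Ai and Yang [AY] characterise Schatten and weak Schatten differences, with estimates up to constants. Orders of decay for single composition operators are found in [QS, EE], and exact asymptotics for a class of Bergman–Toeplitz operators in [P].

Several of our tools are borrowed. The function $V$ is a phase-space volume of the kind in Widom's work on weighted convolution operators [W], and we use the theorem of Kac, Murdock and Szegő [KMS]. Blaschke products with zeros spread according to hyperbolic length come from Queffélec and Seip [QS]. The combination of Borsuk's theorem with Green potentials is due to Fisher and Micchelli [FM]; see [LQR] for Green capacity in the theory of composition operators.

The main new ingredient is Lemma 3.1. It recovers a function from one divided difference at a negligible cost in codimension, even at frequencies where $f\circ\varphi-f\circ\psi$ cannot be linearised.

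### Organisation of the article

Section 2 rescales the symbols near $E$ and compares $T$ with a convolution operator. Section 3 proves the lower bounds in Theorems 1.5 and 1.7, and Section 4 the upper bounds. Section 5 deduces Corollary 1.6, treats other rates of decay, and shows that neither slow variation nor injectivity can be dropped from Theorem 1.5.

## 2. Preliminaries

### 2.1. Counting functions and Green potentials

The number $N(s;A)$ is the least codimension of a closed subspace on which $\|Af\|\le s\|f\|$. It is also the largest dimension of a subspace on which $\|Af\|>s\|f\|$ for $f\ne0$. Hence
$$N(s+s';A+A')\le N(s;A)+N(s';A').$$
For a self-adjoint $A$, let $n_+(A)$ be the rank of its spectral projection on $(0,\infty)$. This quantity is monotone and subadditive.

Divided differences are written $f[z,z']=\int_0^1f'(z+t(z'-z))\,dt$. The norm of the Bergman space $A^2(\Omega)$ is $\|\cdot\|_\Omega$, and $M_B$ is multiplication by $B$.

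Let $\rho(z,z')=|z-z'|/|1-\bar zz'|$. The *Green potential* of a positive measure $\mu$ is
$$G_\mu(z)=\int\log\frac1{\rho(z,z')}\,d\mu(z').$$
We transfer $\rho$, potentials and Blaschke products conformally to the upper half-plane $\mathbb H$ and to the strip $\mathbb S=\{|\operatorname{Im}Z|<\pi/2\}$. Translation invariance and the fact that $G_\mu$ has Laplacian $-2\pi\mu$ give two formulas. For length measure on the line $\operatorname{Im}Z=a$ in $\mathbb H$,
$$G_\mu(Z)=2\pi\min(\operatorname{Im}Z,a).\tag{2.1}$$
For length measure on the two lines $\operatorname{Im}Z=\pm\vartheta$ in $\mathbb S$,
$$G_\mu(Z)=2\pi\big(\tfrac\pi2-\max(|\operatorname{Im}Z|,\vartheta)\big).\tag{2.2}$$

### 2.2. Rescaling near the contact set

Fix a smooth pair. The set $E$ has measure zero, since $\varphi-\psi$ vanishes on it. By Julia's lemma, $\zeta\varphi'(\zeta)/\varphi(\zeta)=|\varphi'(\zeta)|>0$ on $E$. Also $\varphi'=\psi'$ on $E$, because $|\varphi-\psi|=o(y)$ and $y\lesssim\operatorname{dist}(\cdot,E)$. Define
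$$Sf=(2\pi)^{-1/2}y^{3/2}f[\varphi,\psi]\quad\text{on }\mathbb T\setminus E,\qquad\text{so that}\qquad\|Tf\|=\|wSf\|_{L^2(\lambda)}.$$

For $\zeta\in\mathbb T\setminus E$ near $E$, put
$$\tau_\zeta(Z)=\frac{\varphi(\zeta)}{|\varphi(\zeta)|}\big(1+iy(\zeta)Z\big),\qquad\kappa_\zeta(Z)=\zeta\exp\frac{iy(\zeta)Z}{|\varphi'(\zeta)|},$$
and let $\Phi_\zeta=\tau_\zeta^{-1}\circ\varphi\circ\kappa_\zeta$ and $\Psi_\zeta=\tau_\zeta^{-1}\circ\psi\circ\kappa_\zeta$. We have $\Phi_\zeta(0)=i$. As $\zeta\to E$, we have $\Psi_\zeta(0)\to i$, and both derivatives tend to $1$ on bounded sets. Therefore
$$\Phi_\zeta(Z),\ \Psi_\zeta(Z)\to Z+i\quad\text{uniformly on bounded subsets of }\overline{\mathbb H}.\tag{2.3}$$
Moreover, for bounded $Z,Z'$,
$$1-\tau_\zeta(Z)\overline{\tau_\zeta(Z')}=-iy(\zeta)(Z-\overline{Z'})+O(y(\zeta)^2).\tag{2.4}$$
Thus $\tau_\zeta$ eventually maps any given compact subset of $\mathbb H$ into $\mathbb D$, and it preserves $\rho$ there up to a factor $1+o(1)$. For bounded real $x$, (2.3) and (2.4) give
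$$y(\kappa_\zeta(x))\sim y(\zeta),\qquad d\lambda(\kappa_\zeta(x))=(1+o(1))\,dx.\tag{2.5}$$

Each component of $\mathbb T\setminus E$ has infinite $\lambda$-measure at both ends. We identify it with $\mathbb R$ by a counterclockwise coordinate $v$ with $dv=d\lambda$. Put $d(\zeta,\zeta')=|v(\zeta)-v(\zeta')|$ within a component, and $d=\infty$ between components.

The *cells of length $L$* are the arcs $jL\le v<(j+1)L$, $j\in\mathbb Z$. For a cell $I$ with initial point $\zeta_I$, we write $\tau_I,\kappa_I,\Phi_I,\Psi_I$ for the corresponding maps, and
$$z_I=\varphi(\zeta_I)=\tau_I(i),\qquad f_I=y(\zeta_I)^{1/2}f\circ\tau_I .$$
Every neighbourhood of $E$ contains all but finitely many cells. A statement holds *for small cells* if it holds after finitely many cells are discarded. The discarded cells may depend on the fixed parameters, but never on $f$ or $s$.

**Lemma 2.1.** *Let $K\subset\mathbb H$ be a compact neighbourhood of $[0,L]+i$. There is $C=C(\varphi,K,L)$ such that, for small cells and all $f\in H^2$,*
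$$\sup_I|Sf|\le C\sup_K|f_I|,\qquad\sum_I\sup_K|f_I|^2\le C\|f\|^2.\tag{2.6}$$
*Moreover, let $s>0$ and let $\beta_I\ge0$ tend to $0$. The Blaschke product $B$ with a zero of order $\lceil C\log^+(C\beta_I/s)\rceil$ at each $z_I$ satisfies*
$$\sum_I\beta_I^2\sup_I|S(Bf)|^2\le s^2\|f\|^2 .\tag{2.7}$$

*Proof.* By (2.5), $I=\kappa_I([0,L+o(1)))$ and $|Sf\circ\kappa_I|\asymp|f_I[\Phi_I,\Psi_I]|$ on this interval. The first inequality follows from (2.3) and Cauchy's estimate.

Let $H$ be the Poisson integral of $|f|^2$. Harnack's inequality gives $\sup_{\tau_I(K)}|f|^2\le CH(\varphi(\zeta))$ for $\zeta\in I$, and $|I|\asymp y(\zeta_I)$. By Fatou's lemma, the sum in (2.6) is therefore at most
$$C\int_{\mathbb T\setminus E}H\circ\varphi\,|d\zeta|\le CH(\varphi(0))\le C\|f\|^2.$$
Finally, the Blaschke factor at $z_I$ has modulus at most $r=r(K)<1$ on $\tau_I(K)$. So (2.7) follows from (2.6) after enlarging $C$. ∎

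**Lemma 2.2.** *Suppose $\varphi$ is injective on $E$. For each $R\ge1$ there is a neighbourhood $X$ of $E$ such that*
$$\int_{\zeta'\in X,\ d(\zeta,\zeta')>R}\big(1-\rho(\varphi(\zeta),\varphi(\zeta'))^2\big)\,d\lambda(\zeta')\le\frac CR\qquad(\zeta\in X\setminus E).$$
*Consequently, for small cells of length $L$,*
$$\sum_{J:\ d(I,J)>R}\big(1-\rho(z_I,z_J)^2\big)\le\frac{C_L}R.\tag{2.8}$$
*The constants do not depend on $R$.*

*Proof.* The continuous function $\varphi[\zeta,\zeta']$ has no zero on $E\times E$. Hence, near $E$,
$$|1-\varphi(\zeta)\overline{\varphi(\zeta')}|\ge|\varphi(\zeta)-\varphi(\zeta')|\gtrsim|\zeta-\zeta'|.$$
So $(1-\rho^2)\,d\lambda(\zeta')\lesssim y(\zeta)|\zeta-\zeta'|^{-2}|d\zeta'|$. By (2.5), $d(\zeta,\zeta')>R$ implies $|\zeta-\zeta'|\gtrsim Ry(\zeta)$ when $\zeta$ is close to $E$, and integration gives the first bound. The second follows because $1-\rho^2$ changes by a bounded factor when a point moves a bounded hyperbolic distance. ∎

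### 2.3. Comparison with a convolution operator

Assume now the hypotheses of Theorem 1.5. Let $\mathcal K$ act on $L^2(\lambda)$, on each component, by convolution with
$$k(v)=\frac1{\pi(2-iv)^3}=\frac1{2\pi}\int_0^\infty(\xi e^{-\xi})^2e^{iv\xi}\,d\xi .$$
Then $0\le\mathcal K\le e^{-2}$.

**Lemma 2.3.** *As the neighbourhood $X$ shrinks to $E$, $\|1_X(SS^*-\mathcal K)1_X\|\to0$. In particular, $\|1_XS\|\le1$ eventually.*

*Proof.* The integral kernel of $SS^*$ at $(\zeta,\zeta')$ is the average of
$$\frac{(y(\zeta)y(\zeta'))^{3/2}}{2\pi}\,\frac{1+z\overline{z'}}{(1-z\overline{z'})^3}$$
over the segments $z\in[\varphi(\zeta),\psi(\zeta)]$ and $z'\in[\varphi(\zeta'),\psi(\zeta')]$. On $d(\zeta,\zeta')\le R$ it differs from $k(v(\zeta)-v(\zeta'))$ by a uniform $o(1)$, by (2.3)–(2.5). Everywhere near $E$ it is $O\big(1-\rho(\varphi(\zeta),\varphi(\zeta'))^2\big)$. Schur's test and Lemma 2.2 bound the norm by
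$$o(1)+\frac CR+\int_{|v|>R}|k(v)|\,dv,$$
and $R$ is arbitrary. ∎

The function $h$ is continuous, strictly decreasing on $(0,1/e]$ and zero afterwards, and $h(t)\sim\log(1/t)$ as $t\to0$. Let $\mathcal K_L$ be the compression of $\mathcal K$ to an interval of length $L$. The Kac–Murdock–Szegő theorem [KMS] states in this case that
$$\frac1L\,n_+(\mathcal K_L-t^2)\to\frac{h(t)}{2\pi}\qquad(L\to\infty,\ t>0).\tag{2.9}$$
By monotonicity and the continuity of $h$, the convergence is uniform for $t\ge t_0>0$.

Write $V_Y$ for the integral defining $V$, restricted to $Y$.

**Proposition 2.4.** *Let $0<\varepsilon<1/2$ and $U>0$. For every sufficiently large $L$, the following holds for small cells. If $s>0$ and $Y$ is a union of cells on which $W\le e^Us$, then*
$$V_Y((1+\varepsilon)s)\le N(s;1_YWS)\le V_Y((1-\varepsilon)s).$$

*Proof.* By exhaustion we may take a finite union. By slow variation, after adjusting $\varepsilon$ and $U$, we may take $W$ constant on each cell. Let $t=s/W$, with value $t_I\ge e^{-U}$ on $I$. Then, on $L^2(Y,\lambda)$,
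$$N(s;1_YWS)=n_+(1_YSS^*1_Y-t^2).$$
Put $\eta=\varepsilon e^{-2U}/8$, so that $2\eta\le\varepsilon t_I^2/4$. By Lemma 2.3, we may replace $SS^*$ by $\mathcal K$ with an error of norm at most $\eta$.

Call $I$ active if $(1-\varepsilon/2)t_I<1/e$, and let $m$ be the number of active cells. Split $L^2(Y,\lambda)$ into one block for each active cell and one block for the rest. The off-diagonal part of $1_Y\mathcal K1_Y$ has squared Hilbert–Schmidt norm at most $2m\int|v||k(v)|^2dv$. It therefore has at most $Cm/\eta^2$ eigenvalues of modulus greater than $\eta$, with $C$ absolute. The inactive block contributes nothing, since $\mathcal K\le e^{-2}$. By (2.9),
$$N(s;1_YWS)\le\frac L{2\pi}\sum_{I\text{ active}}\Big(h\big((1-\tfrac\varepsilon2)t_I\big)+o(1)\Big)$$
as $L\to\infty$, uniformly in $I$. On active cells, $h((1-\varepsilon)t_I)-h((1-\varepsilon/2)t_I)$ is bounded below by a positive constant depending only on $\varepsilon$ and $U$. This proves the upper bound.

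For the lower bound, keep only the cells with $(1+\varepsilon)t_I<1/e$. The same decomposition gives
$$N(s;1_YWS)\ge\frac L{2\pi}\sum_I\Big(h\big((1+\tfrac\varepsilon2)t_I\big)-o(1)\Big),$$
and the error is absorbed in the same way. ∎

We shall use two further observations. First, define the *depth* of a cell by $u_I=\log(W(\zeta_I)/s)$. For small cells, $|\log(W/s)-u_I|\le1$ on $I$, and hence
$$V_I(s)\sim\frac L{2\pi}u_I\qquad\text{as }u_I\to\infty,\tag{2.10}$$
uniformly in $I$, $s$ and $L$.

Second, let $Y$ be a finite union of cells and $X$ its complement in $\mathbb T\setminus E$. Then $V_Y(s)\sim\frac{\lambda(Y)}{2\pi}\log\frac1s$. Since $\lambda$ is infinite, this gives $\log(1/s)=o(V(s))$ and $V_X\sim V$. On $Y$ we have $|\varphi|,|\psi|\le r<1$, so restriction to $z^nH^2$ gives $N(\varepsilon s;1_YwS)=O(\log(1/s))$.

*It therefore suffices to prove the two inequalities of Theorem 1.5 for $1_XWS$ and $V_X$, where the union $X$ of small cells may depend on $\varepsilon$.*

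**Remark 2.5.** For a smooth pair, (2.7) with $\beta_I=\|w\|_{L^2(I,\lambda)}$ shows that $T$ is compact.

Conversely, let $\varphi\neq\psi$ be $C^1$ symbols, not both of norm less than $1$, with $T$ compact. Reproducing kernels satisfy $\|k_a-k_b\|\ge\rho(a,b)\|k_a\|$. Testing $T^*$ on them gives $\varphi(z)-\psi(z)=o(1-|z|)$ whenever $|z|\to1$ with $1-|\varphi(z)|=O(1-|z|)$. Along radii, and by symmetry, this shows that the contact sets coincide and that $\varphi=\psi$, $\varphi'=\psi'$ on $E$. Taking $z=(1-y(\zeta))\zeta$ then gives $\varphi(\zeta)-\psi(\zeta)=o(y(\zeta))$.

## 3. Lower Bounds for the Approximation Numbers

### 3.1. Two general results

The first result is a Poincaré inequality for a divided difference. The kernel of such a difference may have infinite dimension, as periodic functions show. The lemma says that it nevertheless occupies only a small proportion of the dimensions visible at precision $e^{-u}$.

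**Lemma 3.1.** *Let $D$ be a disc, $\Omega\Subset D$ open, $\Sigma\subset\Omega$ compact, and $\varepsilon>0$. There are $\eta,C>0$ with the following property. Let $\sigma$ be holomorphic on $\Omega$ with $|\sigma(Z)-Z|\le\eta$, and put $\Delta F(Z)=F[Z,\sigma(Z)]$. For every $u\ge C$, the inequality*
$$\sup_\Sigma|F|\le C\Big(\sup_\Omega|\Delta F|+e^{-u}\|F\|_D\Big)$$
*holds on a closed subspace of $A^2(D)$ of codimension at most $\varepsilon u$.*

*Proof.* There are $c,C_0>0$, depending only on $\Omega$ and $D$, such that
$$\sup_\Omega|H|\le C_0e^{-cn}\|H\|_D\tag{3.1}$$
whenever $H$ vanishes to order $n$ at the centre of $D$. Fix an integer $q\ge2/(c\varepsilon)$ and an open set $\Omega_0$ with $\Sigma\subset\Omega_0\Subset\Omega$.

If $\omega'\Subset\omega\subset\Omega$ and $\eta$ is small, Cauchy's estimates give $\sup_{\omega'}|\Delta F-F'|\le C\eta\|F\|_\omega$. Pass through a chain of $q$ nested open sets between $\Omega$ and $\Omega_0$. It follows that, for $j<q$, the operator $\Delta^j:A^2(\Omega)\to H^\infty(\Omega_0)$ is well defined and within $O(\eta)$ of $(d/dZ)^j$. Induction along this chain, using
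$$\Delta(PF)=(\Delta P)F+(P\circ\sigma)\Delta F,$$
gives $\Delta^j(Z^lF)=(\Delta^jZ^l)F+O(\|\Delta F\|_\Omega)$ on $\Omega_0$ for $j,l<q$.

The matrix $(\Delta^jZ^l)_{0\le j,l<q}$ is within $O(\eta)$ of the Wronskian matrix of $1,Z,\dots,Z^{q-1}$, whose determinant is a non-zero constant. For small $\eta$, its inverse is therefore uniformly bounded on $\Omega_0$. Hence, for any $F_0,\dots,F_{q-1}\in A^2(D)$ and $H=\sum_lZ^lF_l$,
$$\sum_l\|F_l\|_{\Omega_0}\le C_1\sup_\Omega|H|+C_1\sum_l\|\Delta F_l\|_\Omega ,\tag{3.2}$$
with $C_1$ independent of $\sigma$.

Suppose that the bounded Hermitian form
$$\mathcal Q(F)=\|F\|_{\Omega_0}^2-4C_1^2\|\Delta F\|_\Omega^2-e^{-2u}\|F\|_D^2$$
is positive definite on a subspace of dimension $n\geq1$. Counting dimensions, we can choose $F_l$ in this subspace, not all zero, so that $H$ vanishes to order $qn-1$ at the centre of $D$.

Let $\Lambda=\sum_l\|F_l\|_{\Omega_0}>0$. Positivity of $\mathcal Q$ shows that the last term of (3.2) is at most $\Lambda/2$, and that $\|H\|_D\le Ce^u\Lambda$. By (3.1) and (3.2),
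$$\Lambda\le Ce^{u-cqn}\Lambda .$$
Thus $n\le(u+\log C)/(cq)\le\varepsilon u$ for large $u$. By the spectral theorem, $\mathcal Q\le0$ on a closed subspace of codimension at most $\varepsilon u$. Since $\sup_\Sigma|F|\le C\|F\|_{\Omega_0}$, the lemma follows. ∎

The second result turns smallness on a subspace into a bound for its codimension. We use the following fact from [FM]: there is an odd map from the unit sphere of $\mathbb C^{N+1}$ to the Blaschke products of degree at most $N$, continuous for locally uniform convergence. (It assigns to data at $N+1$ fixed points the normalised $H^\infty$ interpolant of least norm.)

For $g\in H^2$, the map $B\mapsto Bg$ is then weakly continuous. By Borsuk's antipodal theorem, *every closed subspace of $H^2$ of codimension $N$ contains $Bg$ for some Blaschke product $B$ of degree at most $N$.*

**Lemma 3.2.** *For $1\le j\le m$, let $u_j\in\mathbb R$, $z_j\in\mathbb D$, and let $\mu_j$ be a probability measure on $\{z:\rho(z,z_j)\le r\}$, where $r<1$. Suppose that $\sum_jG_{\mu_j}\le P$ on $\mathbb D$, and that*
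$$\sum_je^{2u_j}(1-|z_j|^2)\int|f|^2d\mu_j\le A^2\|f\|^2$$
*on a closed subspace $M\subset H^2$ of codimension $N$. Then*
$$PN\ge\sum_j\Big(u_j-\log\frac A{1-r}\Big).$$

*Proof.* Put $p_j=(1-|z_j|^2)^{1/2}$ and $e_j(z)=p_j/(1-\bar z_jz)$. Then $\|e_j\|=1$, and $p_j|e_j|\ge1-r$ on the support of $\mu_j$.

Let $g=\sum_j\omega_je_j$, with the $\omega_j$ independent and uniformly distributed on $\mathbb T$. Jensen's formula in the variable $\omega_j$ gives $\mathbb E\log|g(z)|\ge\log|e_j(z)|$, while $\mathbb E\log\|g\|\le\log\sqrt m$. So for some choice of the $\omega_j$ we have $g\ne0$ and
$$\frac1m\sum_j\int\log(p_j|g|)\,d\mu_j\ge\log\frac{(1-r)\|g\|}{\sqrt m}.$$
Take $B$ of degree at most $N$ with $Bg\in M$. By concavity of the logarithm,
$$\frac1m\sum_j\int\log(e^{u_j}p_j|Bg|)\,d\mu_j\le\log\frac{A\|g\|}{\sqrt m}.$$
Subtract the two inequalities and use $\sum_j\int\log|B|\,d\mu_j\ge-NP$. ∎

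### 3.2. Application to smooth pairs

We first treat the deep cells. From now on, the constants implied in $O(\varepsilon)$ do not depend on the auxiliary parameters.

**Proposition 3.3.** *For every $\varepsilon>0$ there are $L$ and $U$ such that the following holds for small cells of length $L$. If $s>0$ and $Y$ is a union of cells on which $W\ge e^Us$, then*
$$N(s;1_YWS)\ge(1-\varepsilon)V_Y(s).$$

*Proof.* It is enough to obtain the factor $1-O(\varepsilon)$ for small $\varepsilon$. The union $Y$ is finite because $W\to0$ at $E$.

*Step 1: from the boundary to the interior.* Take $L\ge10/\varepsilon$ and $Q=(0,L-1)\times(0,1)$. Choose $\delta\in(0,\varepsilon)$ so that the harmonic measure in $Q$ of its bottom side is at least $1-\varepsilon$ on $Q'=[1,L-2]\times[\delta/4,4\delta]$. Put
$$\Omega=(2,L-3)\times(1+\delta/2,1+2\delta),\qquad\Sigma=[3,L-4]\times\{1+\delta\},$$
and choose a disc $D$ with $\overline Q+i\subset D\Subset\mathbb H$. By (2.3) and Rouché's theorem, $\Phi_I$ has a holomorphic inverse $\Omega\to Q'$ for small cells. The maps $\sigma_I=\Psi_I\circ\Phi_I^{-1}$ tend uniformly to the identity on $\Omega$.

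The function $H_I=f_I[\Phi_I,\Psi_I]$ is holomorphic on $Q$, continuous on $\overline Q$, and bounded by $C\|f_I\|_D$. Its $L^2$ norm on the bottom side is at most $C\|Sf\|_{L^2(I)}$. Harmonic measure at points of $Q'$ has bounded density on that side. Subharmonicity of $\log|H_I|$ and Jensen's inequality therefore give
$$\sup_{Q'}|H_I|\le C\|Sf\|_{L^2(I)}^{1-\varepsilon}\|f_I\|_D^{\varepsilon}\le Ce^{\varepsilon u_I}\big(\|Sf\|_{L^2(I)}+e^{-u_I}\|f_I\|_D\big).\tag{3.3}$$

*Step 2: from differences to values.* Let $N=N(s;1_YWS)$. On a subspace of codimension $N$,
$$\sum_{I\subset Y}e^{2u_I}\|Sf\|^2_{L^2(I)}\le C\|f\|^2.$$
Apply Lemma 3.1 to each $f_I$ with $\sigma=\sigma_I$ and $u=u_I$. Here $\Delta f_I=H_I\circ\Phi_I^{-1}$. By (3.3) and (2.6), on a subspace of codimension at most $N+\varepsilon\sum_{I\subset Y}u_I$,
$$\sum_{I\subset Y}e^{2(1-\varepsilon)u_I}\sup_\Sigma|f_I|^2\le C\|f\|^2.\tag{3.4}$$

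*Step 3: the potential.* Let $\mu_I$ be normalised length on $\tau_I(\Sigma)$. We claim that
$$\sum_{J\subset Y}G_{\mu_J}\le(1+O(\varepsilon))\frac{2\pi}L.$$
By the maximum principle it suffices to check this on each $\tau_I(\Sigma)$.

If $J$ lies $j$ cells after $I$, with $j\in\mathbb Z$ fixed, the affine map $\tau_I^{-1}\circ\tau_J$ tends to $Z\mapsto Z+jL$, by (2.3) and (2.5). The translates $\Sigma+jL$ are disjoint subsets of the line $\operatorname{Im}Z=1+\delta$. By (2.1) and (2.4), the cells with $d(I,J)\le R$ thus contribute at most $2\pi(1+\delta)/(L-7)+o(1)$. The others contribute at most $C/R$, by (2.8) and because $\log(1/\rho)\le1-\rho^2$ for $\rho$ near $1$. Taking $R$ large and then the cells small proves the claim.

Lemma 3.2 applied to (3.4) now gives
$$N+\varepsilon\sum_{I\subset Y}u_I\ge(1-O(\varepsilon))\frac L{2\pi}\sum_{I\subset Y}\big((1-\varepsilon)u_I-C\big).$$
The constant $C$ does not depend on $U$. Take $U$ large and use (2.10). ∎

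It remains to show that the contributions of shallow and deep cells add up.

*Proof of Theorem 1.5(i).* Fix a small $\varepsilon$, and let $L_0,U_0$ be given by Proposition 3.3. Enlarge $U_0$ so that $e^{U_0}\ge9/\varepsilon$ and the relative error in (2.10) is at most $\varepsilon$ at depths $u_I\ge U_0$. Put $q=\lceil1/\varepsilon\rceil$ and $U_j=U_0\varepsilon^{-j}$ for $0\le j\le q$. Choose a multiple $L$ of $L_0$ for which Proposition 2.4 holds with $U=U_q+1$.

Let $X$ be the union of the small cells of length $L$, and put $s'=(1+\varepsilon)(1+2\varepsilon)s$. For some $j<q$, the cells with $U_j<u_I\le U_{j+1}$ contribute at most $\varepsilon V_X(s')$ to $V_X(s')$. Let $Y_1$ be the union of the cells with $u_I\le U_j$, and $Y_2$ the union of those with $u_I>U_{j+1}$. Put $A_l=1_{Y_l}WS$. By Lemma 2.3, $\|A_1\|\le e^{U_j+1}s$.

*Step 1: a subspace on which $A_1$ is large and $A_2$ is small.* By (2.7) and (2.10), there is a Blaschke product $B$, with zeros among the $z_I$ for $I\subset Y_2$, such that
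$$\|A_2M_B\|\le s,\qquad\deg B\le CV_X(s').$$
Given $R$, slow variation ensures that $d(Y_1,Y_2)>R$ once the cells are small enough. In this step the constants are independent of $R$ and $s$. We have $1-|B(z)|^2\le\sum_a(1-\rho(z,a)^2)$, summed over the zeros $a$ of $B$. So (2.8) gives
$$\sum_{I\subset Y_1}(1-|B(z_I)|^2)\le\frac{CV_X(s')}R.$$
Let $Y_1'$ be the union of the cells of $Y_1$ with $1-|B(z_I)|^2\le R^{-1/2}$. Each cell of $Y_1$ contributes a bounded amount to $V(s')$, so
$$V_{Y_1'}(s')\ge V_{Y_1}(s')-CR^{-1/2}V_X(s').$$

Let $K$ be as in Lemma 2.1. For $I\subset Y_1'$, the Schwarz–Pick lemma gives a unimodular constant $c_I$ with $|B\circ\tau_I-c_I|\le CR^{-1/2}$ on $K$. With $c=c_I$ on $I$, (2.6) yields
$$\|1_{Y_1'}W(SM_B-cS)\|\le CR^{-1/2}s.$$
Fix $R$ with $CR^{-1/2}\le\varepsilon$. By Proposition 2.4,
$$N((1+\varepsilon)s;A_1M_B)\ge N((1+2\varepsilon)s;1_{Y_1'}WS)\ge V_{Y_1}(s')-\varepsilon V_X(s').$$
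Hence there is a finite-dimensional subspace $F\subset BH^2$, of at least this dimension, on which
$$\|A_1f\|\ge(1+\varepsilon)s\|f\|,\qquad\|A_2f\|\le s\|f\|.$$

*Step 2: adding the two counts.* Let $M$ have codimension $N=N(s;1_XWS)$, with $\|1_XWSf\|\le s\|f\|$ on $M$. For $f=f_0+f_1$ with $f_0\in M$ and $f_1\in F$,
$$(1+\varepsilon)s\|f_1\|\le\|A_1f\|+s\|f_0\|\le(\|A_1\|+s)\|f\|+s\|f_1\|.$$
Thus $\|f_1\|\le4\varepsilon^{-1}e^{U_j}\|f\|$. In particular the sum $M+F$ is direct, and on it
$$\|A_2f\|\le s(\|f\|+2\|f_1\|)\le e^{2U_j}s\|f\|.$$
On $Y_2$ we have $2U_j\le2\varepsilon u_I$. Proposition 3.3 and (2.10) therefore give
$$N-\dim F\ge N(e^{2U_j}s;A_2)\ge(1-O(\varepsilon))V_{Y_2}(s').$$
Adding the bound for $\dim F$, we get $N\ge(1-O(\varepsilon))V_X(s')$. Since $\varepsilon$ is arbitrary, (i) follows. ∎

### 3.3. Application to two maps with a corner

Theorem 1.7 is equivalent to
$$N(e^{-u};T)\sim\frac{2\theta}{\pi^2(1-\theta)\nu}\,u\log u\qquad(u\to\infty).\tag{3.5}$$
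We prove the lower bound here. Put $\tau_j(Z)=1-be^{-j}Z$, $\kappa_j(Z)=1-e^{-j/\theta}Z$ and $f_j=e^{-j/2}f\circ\tau_j$. The maps
$$\Phi_j=\tau_j^{-1}\circ\varphi\circ\kappa_j,\qquad\Psi_j=\tau_j^{-1}\circ\psi\circ\kappa_j$$
both tend to $Z^\theta$, locally uniformly in the right half-plane.

Fix $\varepsilon\in(0,1)$ and $0<\vartheta<\pi\theta/2$, and let $\Sigma=\{re^{\pm i\vartheta}:1\le r\le e\}$. Choose an open set $\Omega$ and a disc $D$ with
$$\Sigma\subset\Omega\Subset\{|\arg Z|<\pi\theta/2\},\qquad\Omega\Subset D\Subset\{\operatorname{Re}Z>0\}.$$
For $j>j_0$, the map $\Phi_j$ has an inverse on $\Omega$ with values in a fixed compact subset of the right half-plane. The maps $\sigma_j=\Psi_j\circ\Phi_j^{-1}$ tend uniformly to the identity, and $\|f_j\|_D\le C\|f\|$.

For $Z\in\Omega$, the point $z=\kappa_j(\Phi_j^{-1}(Z))$ satisfies $1-|z|\asymp|1-z|\asymp e^{-j/\theta}$. Therefore
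$$|f_j[Z,\sigma_j(Z)]|=be^{-3j/2}\frac{|Tf(z)|}{|\varphi(z)-\psi(z)|}\le\exp(Ce^{j\nu/\theta})\,\|Tf\|.$$
For $j\le m=\lfloor(1-\varepsilon)\frac\theta\nu\log u\rfloor$, the exponential factor is at most $\exp(Cu^{1-\varepsilon})$. By Lemma 3.1, for large $u$,
$$\sum_{j_0<j\le m}e^{2(1-\varepsilon)u}\sup_\Sigma|f_j|^2\le\|f\|^2$$
on a subspace of codimension at most $N(e^{-u};T)+\varepsilon mu$.

Let $\mu_j$ be the image under $\tau_j$ of the probability measure $dr/(2r)$ on $\Sigma$. The Green function of $\mathbb D$ is at most that of $\{\operatorname{Re}z<1\}$. The map $\log(1-z)$ sends this half-plane onto $\mathbb S$, and sends $\sum\mu_j$ to at most half of length measure on the lines $\operatorname{Im}Z=\pm\vartheta$. By (2.2), $\sum G_{\mu_j}\le\pi(\pi/2-\vartheta)$. Lemma 3.2, with $z_j=\tau_j(1)$, gives
$$N(e^{-u};T)+\varepsilon mu\ge\frac{(m-j_0)((1-\varepsilon)u-C)}{\pi(\pi/2-\vartheta)}.$$
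Divide by $u\log u$ and let $u\to\infty$. Then let $\varepsilon\to0$ and $\vartheta\uparrow\pi\theta/2$. ∎

## 4. Upper Bounds for the Approximation Numbers

### 4.1. A general construction

We use the classical discretisation of a Green potential.

**Lemma 4.1.** *Let $\mu$ be a positive measure of mass $\Lambda$ with compact support in $\mathbb H$ or $\mathbb S$. If $G_\mu>1$ on a compact set $K$, there is a finite Blaschke product $b_0$ with $|b_0|<\exp(-\deg b_0/\Lambda)$ on a neighbourhood of $K$.*

*Proof.* The potentials of $\mu$ for the continuous kernels $\min(\log(1/\rho),n)$ increase to $G_\mu$. By compactness, one of them exceeds $1$ on $K$. Approximate $\mu/\Lambda$ weakly by averages of finitely many point masses on its support. The truncated potentials converge uniformly on $K$, so the points of a sufficiently good approximation can serve as the zeros of $b_0$. ∎

For any $u>0$, a suitable power of $b_0$ then has degree at most $\Lambda u+\deg b_0$ and modulus at most $e^{-u}$ on that neighbourhood.

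### 4.2. Application to smooth pairs

*Proof of Theorem 1.5(ii).* Fix a small $\varepsilon$. Let $\mu$ be $\frac{1+\varepsilon}{2\pi}$ times length measure on $[-R,L_0+R]+i$. By (2.1), if $R=R(\varepsilon)$ is large, then $G_\mu>1$ on $[0,L_0]+i$ for every $L_0$. Choose $L_0$ so large that the mass $\Lambda$ of $\mu$ is at most $(1+2\varepsilon)L_0/2\pi$.

Lemma 4.1 provides $b_0$ and a compact neighbourhood $K$ of $[0,L_0]+i$ on which its bound holds. Transport the zeros of $b_0$ by $\tau_I$. By (2.4), for small cells of length $L_0$, the resulting Blaschke product of $\mathbb D$ satisfies the same bound on $\tau_I(K)$.

Let $Y$ be a union of such cells on which $W\ge e^Us$. Multiplying suitable powers of these products gives $B$ with $|B|\le e^{-u_I-C}$ on $\tau_I(K)$ for each $I\subset Y$, and
$$\deg B\le\sum_{I\subset Y}\big(\Lambda(u_I+C)+\deg b_0\big).$$
For a suitable $C$, independent of $U$ and $s$, (2.6) gives $\|1_YWSM_B\|\le s$. So, if $U$ is large, (2.10) yields
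$$N(s;1_YWS)\le\deg B\le(1+O(\varepsilon))V_Y(s).\tag{4.1}$$

We may assume $U\ge\varepsilon^{-2}$. Choose a multiple $L$ of $L_0$ for which Proposition 2.4 holds with $2U+1$ in place of $U$. Split the union $X$ of the small cells of length $L$ into $Y_1$, where $u_I\le2U$, and $Y_2$, where $u_I>2U$. By Proposition 2.4, (4.1) and (2.10),
$$\begin{aligned}N((1+\varepsilon)s;1_XWS)&\le N(s;1_{Y_1}WS)+N(\varepsilon s;1_{Y_2}WS)\\&\le V_{Y_1}((1-\varepsilon)s)+(1+O(\varepsilon))V_{Y_2}(\varepsilon s)\\&\le(1+O(\varepsilon))V_X((1-\varepsilon)s).\end{aligned}$$
Since $\varepsilon$ is arbitrary, this completes the proof of Theorem 1.5. ∎

### 4.3. Application to two maps with a corner

We prove the upper bound in (3.5). Since $|f'(z)|\lesssim(1-|z|)^{-3/2}\|f\|$, for $\zeta\in\mathbb T$ near $1$ we have
$$|Tf(\zeta)|\lesssim|\varphi(\zeta)-\psi(\zeta)|\,|1-\zeta|^{-3\theta/2}\|f\|.$$
So if $c_1$ is small and $u$ is large, then $|Tf(\zeta)|\le e^{-u}\|f\|$ for $0<|1-\zeta|\le c_1u^{-1/\nu}$.

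Fix $\pi\theta/2<\vartheta<\pi/2$, and identify $\mathbb D$ with $\mathbb S$ by $Z=\log\frac{1+z}{1-z}$. Both symbols map the arc $|1-\zeta|>c_1u^{-1/\nu}$ into the union of a fixed disc $\{|z|\le r\}$, $r<1$, and the rectangle
$$[0,\ell]\times[-\vartheta,\vartheta],\qquad\ell=\frac\theta\nu\log u+O(1).$$
On this union, $|f|\le u^C\|f\|$.

Apply Lemma 4.1 to $\frac{1+\varepsilon}{2\pi(\pi/2-\vartheta)}$ times length measure on $[-R,L+R]\pm i\vartheta$, with $K=[0,L]\times[-\vartheta,\vartheta]$. By (2.2) this is possible for a large $R$ independent of $L$, and we take $L\ge R/\varepsilon$. Multiply $\lceil\ell/L\rceil$ translates of a power of $b_0$, and a factor $z^{\lceil Cu\rceil}$. We obtain a Blaschke product $B$ with $|B|\le e^{-(1+\varepsilon)u}$ on the union above and, for large $u$,
$$\deg B\le(1+O(\varepsilon))\frac{\ell u}{\pi(\pi/2-\vartheta)}.$$
Then $|T(Bf)|\le e^{-u}\|f\|$ almost everywhere on $\mathbb T$, so $N(e^{-u};T)\le\deg B$. Letting $\varepsilon\to0$ and $\vartheta\downarrow\pi\theta/2$ proves (3.5), and hence Theorem 1.7. ∎

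Example 1.3 is the case $\theta=\nu=1/2$.

## 5. Applications to Specific Symbols

### 5.1. Polynomial decay

*Proof of Corollary 1.6.* The weight $W(e^{it})=A|t|^{\alpha-\beta}$ is slowly varying, because $y=o(|t|)$. By Fubini's theorem,
$$V(s)=\frac1{2\pi}\int_0^\infty\lambda\{W>se^\xi/\xi\}\,d\xi.\tag{5.1}$$
For small $x$ we have $\lambda\{W>x\}\asymp x^{-1/\gamma}$, and the upper bound holds for all $x>0$. So $V(s)\asymp s^{-1/\gamma}$, and Theorem 1.5 gives (i).

In case (ii), $w\sim W$ for $A=c/(b\sqrt a)$, and
$$\lambda\{W>x\}\sim\frac{2a}{b(\beta-1)}\Big(\frac Ax\Big)^{1/\gamma}\qquad(x\to0).$$
Since $\int_0^\infty(\xi e^{-\xi})^{1/\gamma}d\xi=\gamma^{1/\gamma}\Gamma(1/\gamma)$, dominated convergence and Theorem 1.5 give
$$N(s;T)\sim V(s)\sim\frac{a\,\Gamma(1/\gamma)}{\pi b(\beta-1)}\Big(\frac{A\gamma}s\Big)^{1/\gamma}.$$
Inverting this relation proves (ii). ∎

Example 1.2 is the case $a=1/2$, $b=1/8$, $\beta=2$.

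### 5.2. Slow and fast decay

Let $\varphi(z)=(1+z)/2$, so that $d\lambda\sim4\,dt/t^2$ and $w\sim8\sqrt2\,|\varphi-\psi|/t^2$. Let $c\ne0$ be small.

**Example 5.1.** Take $\psi(z)=\varphi(z)+c(1-z)^2/\log\frac4{1-z}$ and $W=8\sqrt2|c|/\log(4/|t|)$. Then $\log\lambda\{W>x\}\sim8\sqrt2|c|/x$. Since $\max\xi e^{-\xi}=1/e$, formula (5.1) gives $\log V(s)\sim8\sqrt2|c|/(es)$. Therefore
$$a_n(T)\sim\frac{8\sqrt2\,|c|}{e\log n}.$$

**Example 5.2.** Take $\psi(z)=\varphi(z)+c\exp(-(1-z)^{-\nu})$ with $0<\nu<1$, and put $A=\cos(\pi\nu/2)$. Then $w\sim W=8\sqrt2|c|\,t^{-2}\exp(-A|t|^{-\nu})$. This weight is slowly varying, because $t^2(\log W)'\to0$. With $x=1/|t|$,
$$V(e^{-u})\sim\frac4\pi\int_0^\infty(u-Ax^\nu)^+dx=\frac{4\nu}{\pi(1+\nu)}A^{-1/\nu}u^{1+1/\nu}.$$
Therefore
$$\log\frac1{a_n(T)}\sim\Big(\cos\frac{\pi\nu}2\Big)^{\frac1{1+\nu}}\Big(\frac{\pi(1+\nu)}{4\nu}\,n\Big)^{\frac\nu{1+\nu}}.$$

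### 5.3. The hypotheses of Theorem 1.5

One might hope that the theorem holds with $W=w$ for every smooth pair. This is false, and each of the two additional hypotheses is needed. Put $p=1/(\alpha-2)$.

**Example 5.3 (injectivity).** Replace the symbols of Example 1.2 by $\varphi(z^2)$ and $\psi(z^2)$. The approximation numbers do not change, since $f\mapsto f(z^2)$ is an isometry. But $V(s)$ becomes $2V(\sqrt2s)\sim2^{1-p/2}V(s)$. So the conclusion fails when $p\ne2$.

**Example 5.4 (slow variation).** Let $2<\alpha<5/2$, so that $p>2$. For $q\in\mathbb N$ put
$$\varphi(z)=\frac{1+z}2,\qquad\psi(z)=\varphi(z)+c(1-z)^\alpha\Big(\frac{1+e^{-(1+z)/(1-z)}}2\Big)^q.$$
For a small $c\neq0$ independent of $q$, this is a smooth pair with $E=\{1\}$. In the variable $x=\frac12\cot\frac t2$ we have $d\lambda\sim4|dx|$ and $w\asymp|x|^{-1/p}|\cos x|^q$ as $|x|\to\infty$. Here and below the implied constants do not depend on $q$.

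The set where $|\cos x|^q\ge1/2$ has density $\gtrsim q^{-1/2}$. So, with $W=w$,
$$V(2s)\gtrsim q^{-1/2}s^{-p}\qquad\text{for small }s.$$
On the other hand, a small cell of length $1$ at position $x$ has $\|w\|_{L^2(I,\lambda)}\lesssim q^{-1/4}|x|^{-1/p}$. Taking these norms as the $\beta_I$ in (2.7) gives
$$N(s;T)\lesssim q^{-p/4}s^{-p}\qquad\text{for small }s.$$
Hence $\limsup_{s\to0}N(s;T)/V(2s)\lesssim q^{(2-p)/4}$, which is less than $1$ for large $q$.

We do not obtain a replacement formula in either of these two situations.
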